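\documentclass{llncs}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=1in]{geometry}
\let\doendproof\endproof
\renewcommand\endproof{~\hfill\qed\doendproof}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\out}{\operatorname{out}}

\begin{document}
\title{L-Contact Representations of Planar Laman Graphs in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle
\pagestyle{plain}

\begin{abstract}
Kobourov, Ueckerdt, and Verbeek showed that every planar Laman graph with $n$ vertices is a contact graph of axis-aligned L-shapes on the $n\times n$ grid. Their algorithm takes $\OO(n^2)$ time, which is spent on finding a structure called an angular tree. We give a deterministic algorithm that finds an angular tree, and hence an L-contact representation, in optimal $\OO(n)$ time.
\medskip

Along the way we show that planar Laman graphs can be recognized in $\OO(n)$ time, and that a perfect matching in a planar bipartite graph can be found in $\OO(n)$ time. For both problems, earlier results give $\OO(n\log n)$.
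\end{abstract}

\section{Introduction}

In a \emph{contact representation} of a graph the vertices are non-crossing geometric objects, and two objects touch exactly when the vertices are adjacent. In an \emph{L-contact representation} each object is a path made of one horizontal and one vertical segment, and in each contact an end of one path meets an interior point of a segment of another. A \emph{Laman graph} is a simple graph with $n\ge2$ vertices and $2n-3$ edges in which any $k\ge 2$ vertices span at most $2k-3$ edges. These are the minimally rigid graphs in the plane.

Kobourov, Ueckerdt, and Verbeek~\cite{KUV} connected the two notions. Let $G$ be a plane Laman graph with outer triangle $v_1v_2v_3$, and call $v_1$ and $v_2$ \emph{special}. An \emph{angular tree} selects no angle at a special vertex, two angles at every other vertex, and all but two angles of every face. The selected angles, viewed as vertex--face incidences, must form a tree on the faces and the non-special vertices.

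\begin{theorem}[\cite{KUV}]\label{thm:KUV}
Every plane Laman graph with an outer triangle has an angular tree, which can be found in $\OO(n^2)$ time. From an angular tree, an L-contact representation on the $n\times n$ grid can be computed in $\OO(n)$ time.
\end{theorem}

They asked whether angular trees can be computed faster, so as to speed up the recognition of planar Laman graphs. We show that both tasks take linear time.

\smallskip
\noindent{\bfseries Related Work.}
Chaplick {\em et al.}~\cite{CKU} characterize contact graphs of L-shapes in a single rotation. Aerts and Felsner~\cite{AF} show that for planar $(2,2)$-tight graphs two bends per path suffice and are sometimes needed. Alam {\em et al.}~\cite{Alam} represent these graphs by circular arcs. We know of no earlier subquadratic algorithm for angular trees or for L-contact representations of planar Laman graphs.

Recognition is better understood. Rollin, Schlipf, and Schulz~\cite{RSS} recognize planar Laman graphs in $\OO(n\log^3n)$ time. De\'ak and Madarasi~\cite{DM} recognize arbitrary Laman graphs in $n^{1+o(1)}$ time, using one orientation problem and $\OO(n\log n)$ further work. In a planar graph, orientations with prescribed out-degrees and bipartite perfect matchings reduce to shortest paths with negative lengths~\cite{MN}, which Karczmarz~\cite{Kar} computes in $\OO(n\log n)$ time. Together these results recognize planar Laman graphs in $\OO(n\log n)$ time.

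We build on two descriptions of plane Laman graphs: the combinatorial pseudo-triangulations of Haas {\em et al.}~\cite{Haas}, and the construction by vertex splitting of Fekete, Jord\'an, and Whiteley~\cite{FJW}. Contractions of triangular and quadrangular faces, one at a time, are also used for tight graphs on surfaces~\cite{CKPS}.

\smallskip
\noindent{\bfseries Results and Organization.}
In Section~\ref{sec:structures} we solve planar flow problems with bounded degrees and capacities in linear time, and show that two such flows certify the Laman property. In Section~\ref{sec:rounds} we use these certificates to contract a constant fraction of the faces at once. In Section~\ref{sec:L} we turn the contractions into an angular tree and obtain our main result, Theorem~\ref{thm:main}: every planar Laman graph can be given an L-contact representation on the $n\times n$ grid in $\OO(n)$ time. All algorithms are deterministic and run on a word RAM with $\Theta(\log n)$-bit words.

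\section{Combinatorial Structures in Linear Time}\label{sec:structures}

\subsection{Planar Flows}

\begin{theorem}\label{thm:flow}
Let $c$ be a constant. Consider a planar digraph with $n$ nodes of degree at most $c$, integer demands at the nodes, and integer lower and upper bounds in $[-c,c]$ on the arcs. In $\OO(n)$ time we can find a feasible integer flow or report that there is none.
\end{theorem}

We start with the reduction of Miller and Naor~\cite{MN}. Assume that the digraph is connected, and route the demands along a spanning tree, ignoring the bounds. Every other integer flow with these demands arises by choosing an integer function $\phi$ on the faces and adding $\phi(\mathrm{left}(a))-\phi(\mathrm{right}(a))$ to each arc $a$. The bounds thus give each edge $xy$ of the dual graph $P$ two integer \emph{lengths} $\ell(xy)$ and $\ell(yx)$. We seek a \emph{potential}, that is, an integer function with $\phi(y)-\phi(x)\le\ell(xy)$ for both directions of all edges. Lengths may be negative, but the \emph{width} $\ell(xy)+\ell(yx)$ lies between $0$ and a constant. \emph{Shifting} by a function $\psi$ replaces $\ell(xy)$ by $\ell(xy)+\psi(x)-\psi(y)$. This gives an equivalent problem with the same widths.

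We may assume that $P$ is a simple triangulation. Indeed, its faces have bounded length. Subdivide the edges, giving the extra pieces length $0$ in both directions, and triangulate each face with $\OO(1)$ new vertices. Regard these as copies of one corner of the face, and give each new edge the lengths of a boundary walk between the corresponding corners. The new constraints are implied by the old ones, and the widths stay bounded.

An \emph{$r$-division} covers the edges of $P$ by $\OO(n/r)$ connected \emph{regions} of size $\OO(r)$. Each region has $\OO(1)$ \emph{holes}, which are its faces that are not faces of $P$. They have total length $\OO(\sqrt r)$ and contain all vertices shared with other regions. Klein, Mozes, and Sommer~\cite{KMS} compute in $\OO(n)$ time, for given $r_1>r_2$, an $r_1$-division together with an $r_2$-division that refines it.

The next lemma is essentially the algorithm of Eisenstat and Klein~\cite{EK}. We prove it in the form that we need.

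\begin{lemma}\label{lem:mssp}
Let $R$ be a connected plane graph with $m$ edges, non-negative integer lengths, and bounded widths. As a source $s$ moves once around a face $h$, the difference $\dist(s,y)-\dist(s,x)$ changes $\OO(1)$ times for each edge $xy$. All these differences can be maintained in $\OO(m)$ total time.
\end{lemma}
\begin{proof}
Contract all directed cycles of length zero and delete the loops. Distances do not change, and the sources still appear in order on one face $h$, which we make the outer face. Subdivide the edges so that all widths are $1$. Now exactly one direction $xy$ of each edge satisfies $\dist(s,y)=\dist(s,x)+\ell(xy)$. These directions form an acyclic orientation in which $s$ reaches every vertex, and it suffices to maintain this orientation. The first one is found by Dijkstra's algorithm with buckets.

We keep a spanning arborescence $F$ of the orientation, rooted at $s$, and the dual spanning tree formed by the other edges, rooted at $h$. Walk around $F$ from the current corner of $h$. The non-tree edges are non-crossing chords of this walk, nested as in the dual tree. Call such an edge \emph{wrong} if the walk meets its tail before its head. Exactly one arborescence has no wrong edge, namely the depth-first tree that scans edges in the order of the walk. We start with this tree.

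The next edge $e=ss'$ of $h$ is the first edge met by the walk, so it belongs to $F$. All edges of its fundamental cut point into the subtree of $s'$. Adding $1$ to the distances outside this subtree reverses exactly these edges and makes $F$ an arborescence rooted at $s'$. Hence this is the orientation for $s'$. The reversed edges other than $e$ form a path to $h$ in the dual tree. They are now wrong.

While there are wrong edges, take one, $x\to y$, with no wrong edge nested in it. Exchange it for the tree edge $z\to y$. By acyclicity, $x$ is not a descendant of $y$. The relevant part of the walk changes from
\[
\text{tail of }xy,\ M,\ zy,\ S_1,\ \text{head of }xy,\ S_2,\ yz
\qquad\text{to}\qquad
xy,\ S_2,\ \text{head of }zy,\ S_1,\ yx,\ M,\ \text{tail of }zy.
\]
No chord joins $S_2$ to $M$ or $S_1$. So $zy$ is not wrong, and the only chords that change status are those between $M$ and $S_1$, which all become wrong. They form the path in the dual tree from a face of $zy$ up to $xy$, and reversing this path repairs the dual tree. If we keep the wrong edges on a stack, inner ones on top, the time is $\OO(1)$ per exchange and per edge that becomes wrong.

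A wrong edge stays wrong until it enters $F$, so it remains to show that each directed edge $xy$ enters by an exchange at most once. View the tree path to $y$ as a flow. Moving the source subtracts $e$ from it. An exchange that affects the path adds a fundamental cycle, and all these cycles have the same sense of rotation. After the full tour $F$ is the initial tree again, so the cycles sum to the boundary of $h$. Thus each inner face is enclosed by only one of them. Two entries of $xy$ would both enclose the face on the same side of $xy$.
\end{proof}

We use this to compress a region. Compression of this kind is known for unweighted undirected planar graphs~\cite{CGMW}, and a crude version is enough here.

\begin{lemma}\label{lem:compress}
Given a region of an $r$-division and a potential for it, we can build in $\OO(r)$ time a digraph with $\OO(r^{5/6})$ arcs that has the same distances between the vertices on the holes.
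\end{lemma}
\begin{proof}
Shift by the potential, and shift back at the end. Apply Lemma~\ref{lem:mssp} to each hole $h$, also maintaining the sum of the differences along a fixed path from $h$ to each other hole. For each source we can then read off its distances to all hole vertices in $\OO(\sqrt r)$ time.

For an ordered pair of holes, possibly equal, let $M(i,j)$ be the distance from the $i$th corner of the first to the $j$th corner of the second. By Lemma~\ref{lem:mssp}, only $\OO(\sqrt r)$ positions have $M(i,j+1)-M(i,j)\ne M(i+1,j+1)-M(i+1,j)$. Cut $M$ into $\OO(r^{2/3})$ blocks of side at most $\lceil r^{1/6}\rceil$. In a block without such a position we have $M(i,j)=a_i+b_j$, and we represent the block by one new node and $\OO(r^{1/6})$ arcs. We represent each of the other $\OO(\sqrt r)$ blocks by $\OO(r^{1/3})$ direct arcs.
\end{proof}

\begin{proof}[of Theorem~\ref{thm:flow}]
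We use the following result of Haeupler, Jiang, and Saranurak~\cite{HJS}; see also Li~\cite{Li}. There is a constant $a$ such that, in any digraph with $m\le N$ arcs and integer lengths of absolute value $N^{\OO(1)}$, one can deterministically find a potential or detect a negative cycle in $\OO(m\log^aN)$ time.

Take nested divisions with $r_1=\lceil\log^{6a}n\rceil$ and $r_2=\lceil\log^{6a}r_1\rceil$. We find potentials for the small regions, then for the large regions, and then for $P$. If one does not exist, we stop. Before treating a graph of size $N$, we shift so that the edges of a spanning tree have bounded lengths. Then every length is $\OO(N)$ in absolute value, or else a fundamental cycle is negative.

A small region is now described by $\OO(r_2\log r_2)=o(\log n)$ bits. We solve all $n^{o(1)}$ possible instances in advance and look up the answers.

Let $P'$ be a large region or $P$ itself, and suppose that potentials for its subregions, of size $\OO(r)$, are known. Apply~\cite{HJS} to the union of their digraphs from Lemma~\ref{lem:compress}. A negative cycle there yields one in $P'$. Otherwise we obtain values $\phi$ on the hole vertices. We extend them to each subregion $R$ by $\phi(v)=\min_b(\phi(b)+\dist_R(b,v))$, where $b$ ranges over the hole vertices of $R$. This keeps the values on the holes, so it gives a potential of $P'$. After shifting by the potential of $R$, all lengths are non-negative and bounded and the values $\phi(b)$ differ by $\OO(r)$. So the extension takes $\OO(r)$ time with buckets.

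The total time is $\OO(n+nr_2^{-1/6}\log^ar_1+nr_1^{-1/6}\log^an)=\OO(n)$.
\end{proof}

\begin{corollary}\label{cor:flow}
For constant $c$, each of the following can be found, or shown not to exist, in linear time:
\begin{enumerate}[label=(\roman*)]
\item a subgraph of a planar bipartite graph with prescribed degrees $b(x)$, where $b(x)\le c$ or $\deg(x)-b(x)\le c$ for each node $x$; in particular, a perfect matching;
\item an integer circulation in a planar digraph with out-degrees at most $c$ and integer bounds in $[0,c]$.
\end{enumerate}
\end{corollary}
\begin{proof}
In~(i), direct the edges from one class to the other, with bounds $[0,1]$. In both problems, replace each node by a path with one node per incident arc, in the order of the embedding. If only a bounded amount of flow can use the node, put its demand or supply on the first node of the path. If instead $\deg(x)-b(x)\le c$, put one unit on every node of the path and correct the total at the first. In either case the flow along the path is bounded by a constant, so Theorem~\ref{thm:flow} applies.
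\end{proof}

\subsection{Certificates}

We use some standard facts. Laman subgraphs of a Laman graph are induced, and they are $2$-connected if they have at least three vertices. If two of them share two vertices, then their union and intersection are Laman. In a plane Laman graph, Euler's formula gives
\begin{equation}\label{eq:euler}
\sum_f(4-|f|)=2,
\end{equation}
where $f$ ranges over all faces and $|f|$ is the length of $f$.

\begin{definition}
Let $G$ be a connected plane multigraph with outer triangle $v_1v_2v_3$.
\begin{description}
\item[2-orientation:] The inner edges are directed so that inner vertices have out-degree $2$ and outer vertices have out-degree $0$.
\item[Angle assignment:] One angle at every vertex is \emph{big} and the others are \emph{small}. The three outer angles are big, and every inner face has exactly three small angles.
\item[Edge assignment:] Every edge is \emph{owned} by an incident face. The outer face owns only $v_1v_2$, and every inner face owns two edges. We direct each dual edge away from the owner. The assignment is \emph{rooted} if the outer face reaches every face.
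\end{description}
\end{definition}

Angle assignments are the combinatorial pseudo-triangulations of~\cite{Haas}. Edge assignments occur in~\cite{KUV} as the edge rule, and in~\cite{Alam} as orientations of the dual.

\begin{lemma}\label{lem:cert}
A plane Laman graph with an outer triangle has all three structures, and each of its edge assignments is rooted. Conversely, if $G$ has a $2$-orientation, and also an angle assignment or a rooted edge assignment, then $G$ is a Laman graph.
\end{lemma}
\begin{proof}
Let $G$ be Laman. An angle assignment exists by~\cite{Haas}. A set $W$ of inner vertices is incident with at least $(2n-3)-(2(n-|W|)-3)=2|W|$ edges, so Hall's theorem gives a $2$-orientation. A connected subgraph with $m\ge1$ edges has at least $(m+3)/2$ vertices, and so at most $(m-1)/2$ bounded faces. Hence any $k\ge1$ inner faces are incident with at least $2k+1$ edges. By Hall's theorem there is an edge assignment. Moreover, in any edge assignment some dual arc enters each non-empty set of inner faces, so the assignment is rooted.

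Conversely, a $2$-orientation shows that $G$ has $2n-3$ edges. If $G$ is not Laman, take a minimal subgraph $K$ with $|E(K)|\ge\max\{1,2|V(K)|-2\}$. It is connected and has no cut vertex, so it is bounded by a cycle $C$, of some length $k\ge1$. Let $n'$ and $m'$ count the vertices and edges of $G$ on or inside $C$. Each of these vertices that is not in $K$ brings two outgoing edges, so $m'\ge2n'-2$. There are $m'-n'+1$ faces inside $C$.

In an angle assignment these faces contain at least $n'-k$ big angles, so $(2m'-k)-3(m'-n'+1)\ge n'-k$. In a rooted edge assignment some edge of $C$ is owned from outside, so $2(m'-n'+1)\le m'-1$. Either inequality gives $m'\le2n'-3$, a contradiction.
\end{proof}

Each of the three structures is a subgraph of a planar incidence graph with prescribed degrees, so Corollary~\ref{cor:flow}(i) computes it in $\OO(n)$ time.

\begin{theorem}\label{thm:recognition}
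Planar Laman graphs can be recognized in $\OO(n)$ time.
\end{theorem}
\begin{proof}
Let $n\ge3$. Check that the graph is simple, connected, and planar, with $2n-3$ edges. By Euler's formula any embedding has a triangular face, which we make the outer face. Then test for a $2$-orientation and an angle assignment.
\end{proof}

\section{Contractions of Plane Laman Graphs}\label{sec:rounds}

In this section $G$ is a plane Laman graph with an outer triangle, and $n$ is large. By \emph{triangles} and \emph{quadrangles} we mean inner faces. An inner face is \emph{deep} if it has no outer edge, which is true of all but three.

\begin{definition}
A \emph{move} consists of a triangle and two of its vertices, or a quadrangle and two opposite vertices. These two vertices $x,y$ form the \emph{pair} of the move, and they must not both be outer vertices. The other vertices of the face are the \emph{wings}. To \emph{perform} the move, contract the edge $xy$ or identify $x$ and $y$ across the quadrangle, and merge the edges $wx$ and $wy$ at each wing $w$.

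A \emph{round} is a set of moves at pairwise edge-disjoint deep faces, all triangles or all quadrangles, such that performing any subset of them leaves a Laman graph.
\end{definition}

We want a round of $\Omega(n)$ moves. We often use that, among $\Omega(n)$ objects with $\OO(n)$ conflicting pairs, $\Omega(n)$ objects without conflicts can be found in linear time: discard the objects with more than twice the average number of conflicts and choose greedily. In particular, we can always pass to edge-disjoint faces.

\subsection{Free Moves}

A set of moves at distinct deep faces is \emph{supported} if it comes with one of the following.
\begin{description}
\item[Quadrangle rule:] All its faces are quadrangles, and there is an angle assignment in which the big angle of each of them is at a vertex of the pair.
\item[Triangle rule:] All its faces are triangles, and there is an edge assignment with a spanning arborescence of the dual, rooted at the outer face, such that each triangle owns the edge between its pair and the arborescence does not use this edge.
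\end{description}
A wing is \emph{bad} in a $2$-orientation if both its edges on the face of the move are outgoing. A move without a bad wing is \emph{free}.

\begin{lemma}\label{lem:free}
A supported set of moves at edge-disjoint faces, all free in one $2$-orientation, is a round.
\end{lemma}
\begin{proof}
Perform one move. Direct a merged edge away from its wing exactly if one of the two old edges was so directed. The wings keep their out-degrees. Two edges disappear, so the pair loses two outgoing edges in total, and we have a $2$-orientation again.

For a quadrangle, one of the two big angles of the pair disappears, and the remaining angles form an angle assignment. A triangle has one entering dual arc and two leaving arcs. We delete the leaving arc across the contracted edge and join the other two arcs into one. This gives an edge assignment, and the arborescence carries over. By Lemma~\ref{lem:cert} the new graph is Laman. The other moves are still supported and free, so we can repeat the argument.
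\end{proof}

We can remove bad wings by reversing directed cycles. The next lemma shows that a constant number of orientations serves all bad wings that lie on such cycles.

\begin{lemma}\label{lem:reorient}
Given a supported set of moves and a $2$-orientation $D$, we can compute in $\OO(n)$ time $2$-orientations $D_1,\dots,D_{30}$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item Every bad wing of $D$ that lies on a directed cycle has an outgoing edge that is reversed in some $D_j$.
\item For each $j$, the edges of a face that are reversed in $D_j$ all run around that face in the same direction.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Y$ be the set of vertices in~(i). For a vertex set $U$, let $\out(U)$ be the number of arcs of $D$ leaving $U$, and let $p$ be the number of components of $G-U$.

\medskip\noindent
\textit{Claim~1. At most $\out(U)+3p+6$ vertices of $Y\setminus U$ have both out-neighbors in $U$.}

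\smallskip\noindent\textit{Proof.}
Let $G[U]$ have $u\ge1$ vertices, $m$ edges, and $k$ components. Let $h$ be the number of its faces that are not faces of $G$, so $h\le p$. By Euler's formula, at least $m-u+k-h$ of its faces are inner faces of $G$. Among the moves whose pair lies in $U$, let $\mu_i$ have exactly $i$ wings outside $U$. We must bound $\mu_1+2\mu_2$.

Under the triangle rule, each move counted by $\mu_1$ owns an edge of $G[U]$. Thus $\mu_1\le m-2(m-u+k-h)$. Under the quadrangle rule, the wing in $U$ gives an angle of $G[U]$ that contains no big angle. There are at most $2m-(u-k)$ such angles, so $\mu_1\le 2m-u+k-3(m-u+k-h)$. In both cases $\mu_1\le 2u-m-2k+3h$.

For each move counted by $\mu_2$, add to $G[U]$ the diagonal between its pair. Each diagonal joins two components, or splits a face into two parts that both contain a component of $G-U$. So $\mu_2\le k+p-h$. Altogether $\mu_1+2\mu_2\le 2u-m+3p$. Finally, $m+\out(U)\ge2(u-3)$.
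\hfill$\triangle$

\medskip
Split each $w\in Y$ into a node $w^-$ with the incoming arcs, a node $w^+$ with the outgoing arcs, and a new arc $w^-\to w^+$. The two outgoing arcs are consecutive at $w$, so the graph stays plane. Give the new arcs bounds $[1,15]$, the arcs of $D$ bounds $[0,15]$, and the outer edges bounds $[0,0]$. For $v\notin Y$ put $v^-=v$.

\medskip\noindent
\textit{Claim~2. This network has a feasible circulation.}

\smallskip\noindent\textit{Proof.}
We check Hoffman's cut condition. Every cut is a disjoint union of minimal cuts, so consider a node set $N$ such that $N$ and its complement are connected. Suppose that $i\ge1$ new arcs enter $N$ and that $o$ arcs with upper bound $15$ leave it. Then $o\ge1$, because every new arc lies on a directed cycle.

Let $U=\{v:v^-\in N\}$. Then $\out(U)\le2o$. At most $o$ nodes $w^+$ with $w\in U$ lie in the complement of $N$, and each has at most two neighbors there. Deleting them leaves at most $o+1$ components, so $p\le o+1$. If the new arc of $w$ enters $N$, then an arc at $w^+$ leaves $N$, or $w$ is counted in Claim~1. Hence $i\le o+2o+3(o+1)+6\le15o$.
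\hfill$\triangle$

\medskip
Compute an integer circulation $g$ by Corollary~\ref{cor:flow}(ii), and write $g(a)=\phi(\mathrm{left}(a))-\phi(\mathrm{right}(a))$ with $\phi$ integral. For $j=1,\dots,30$, the function $\phi_j=\lfloor(\phi+j)/30\rfloor$ defines in the same way a circulation $g_j$ with values $0$ and $1$. Reversing the arcs with $g_j=1$ gives a $2$-orientation $D_j$. Since $\sum_jg_j=g$, property~(i) holds. If (ii) failed at a face, then $\phi_j$ would differ by $2$ on two neighbors of this face. But $\phi$ differs by at most $30$ on them.
\end{proof}

\subsection{Flat Moves}

We now treat bad wings that lie on no directed cycle. Fix a $2$-orientation $D$. Its \emph{classes} are the outer triangle and the strong components on the inner vertices. Order them so that the outer triangle is first and arcs between classes point to the earlier class. Every initial segment of this order induces a Laman graph, by counting edges. The \emph{pins} of an inner class are the heads of the arcs that leave it. By the Laman condition, every inner class has at least two pins.

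A triangle or quadrangle is \emph{flat} if one of its vertices, the \emph{tip}, is in a later class than all the others. Both outgoing edges of the tip lie on the face, and the tip is a class by itself. Conversely, if a vertex has both outgoing edges on a triangle or quadrangle and lies on no directed cycle, then this face is flat: the tip is this vertex or the opposite one.

A \emph{flat move} is a move at a flat face whose pair consists of the tip and another vertex, its \emph{partner}. It is \emph{blocked} if the pair is exactly the set of pins of some class. A flat quadrangle has one flat move, and a flat triangle has two.

\begin{lemma}\label{lem:flat}
Among $\Omega(n)$ unblocked flat moves at distinct deep faces, we can find a round of $\Omega(n)$ moves in $\OO(n)$ time.
\end{lemma}
\begin{proof}
Pass to edge-disjoint faces. Then the tips are distinct, and the pairs form a forest, as partners precede their tips. For each inner class choose two pins that are not one of the pairs. With exactly two pins this is possible since no move is blocked, and with more pins since a forest has no $3$-cycle. Two moves conflict if the partner of one is the tip of the other, or if their tips are the chosen pins of a class. Keep $\Omega(n)$ moves without conflicts.

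Performing any subset of them deletes the tips with their outgoing arcs, and redirects the arcs entering a tip to its partner. Each remaining class is unchanged inside. Each remaining inner class still has two distinct pins, and all its pins are earlier. Suppose that a minimal set $W$ with $|W|\ge2$ now spans at least $2|W|-2$ edges, and let $S$ be the last class meeting $W$. Then $W\not\subseteq S$. Deleting $W\cap S$ removes at most $2|W\cap S|$ edges. By minimality $W\setminus S$ is a single vertex, and so all outgoing arcs of $W\cap S$ stay in $W$. Hence $S\subseteq W$ and $S$ has only one pin, a contradiction.
\end{proof}

\begin{lemma}\label{lem:blocked}
No flat move at a quadrangle is blocked. If $G$ has $\tau$ triangles, then at most $\tau$ flat moves are blocked.
\end{lemma}
\begin{proof}
Consider a blocked move with tip $u$ and partner $v$. Let $S$ be the first class with pin set $\{u,v\}$, and let $Z$ be the Laman graph formed by the classes before $u$. The graph $Z-v$ is connected and contains the wings. For a quadrangle, a path between the wings in $Z-v$ and a path from $u$ to $v$ through $S$ would be disjoint. They would join the two pairs of opposite corners of a face, which is impossible. So the face is a triangle $uvw$, and the set $\{u,v\}$ determines the move.

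Build $G$ by adding the classes in order. Each inner class lies in one face and replaces it by faces with the same sum of $4-|f|$. So the number of triangles never decreases. It suffices to show that it increases when $S$ is added, to the graph $G'$, say.

The face receiving $S$ is not a triangle. Otherwise its third vertex $x$ differs from $w$, since $uvw$ is a face of $G$. The out-neighbors of $u$ are $v$ and $w$, so $x\to u$, and then also $x\to v$. Thus $\{x\}$ would be a class before $S$ with pin set $\{u,v\}$.

Also, $G'-\{u,v\}$ is connected, because a component not containing $Z-v$ would begin with a class with pin set $\{u,v\}$. It therefore lies in one face of the Laman graph $G[S\cup\{u,v\}]$. By~\eqref{eq:euler} this graph has another face of length $3$, and that face is a new triangle.
\end{proof}

Fix an edge assignment. A dual arc is a \emph{bridge} if every path from the outer face to its head uses it.

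\begin{lemma}\label{lem:triangles}
At least $\tau/4$ triangles either have an unblocked flat move, or are not flat and own an edge whose dual arc is not a bridge.
\end{lemma}
\begin{proof}
Let $a$ be the number of non-flat triangles that own two bridges, and let $b$ be the number of flat triangles with two blocked moves. Lemma~\ref{lem:blocked} gives $2b\le\tau$. We show that $2a+b\le\tau$, and then $a+b\le3\tau/4$ follows.

A triangle $uvw$ counted by $b$ owns an edge at its tip $u$, say $uv$. Take $S$ and $Z$ as in the previous proof. Since $Z-v$ is connected and contains an outer vertex, $w$ lies in the outer face of the Laman graph $G[S\cup\{u,v\}]$. So $uv$ lies on the outer cycle $C$ of this graph. As in Lemma~\ref{lem:cert}, the $n'$ vertices on or inside $C$ have $2n'-3$ edges on or inside $C$. The $n'-2$ faces inside $C$ therefore own all these edges except $uv$. Thus the dual arc of $uv$ is a bridge.

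It remains to show that at most $\tau$ bridges start at triangles. Consider the faces that cannot be reached without a given bridge. Only this arc enters them. At least two arcs leave them, since their boundary contains a cycle of $G$. The out-degree minus the in-degree of an inner face $f$ is $4-|f|$, so one of these faces is a triangle. Now fix a spanning arborescence of the dual, and map each bridge that starts at a triangle to a nearest triangle below it. This map is injective.
\end{proof}

\subsection{Large Rounds}

\begin{theorem}\label{thm:round}
There are constants $\delta>0$ and $n_0$ such that, if $n\ge n_0$, a round of at least $\delta n$ moves can be found in $\OO(n)$ time.
\end{theorem}
\begin{proof}
Compute a $2$-orientation $D$ with its classes, an angle assignment, and an edge assignment. Let $\varepsilon>0$ be a small constant, fixed in Case~4. The constants in $\OO(\varepsilon n)$ below are absolute. We use the first case that applies.

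\smallskip\noindent
\textit{Case~1. There are at least $\varepsilon n$ triangles.}
By Lemmas~\ref{lem:flat} and~\ref{lem:triangles}, we may assume that $\Omega(n)$ deep non-flat triangles own a non-bridge. In a digraph whose root reaches every node, one can find in linear time two spanning arborescences that share only the bridges~\cite{Tar,GT}. One of them avoids an owned edge for at least half of these triangles, which gives a supported set of $\Omega(n)$ moves. Every bad wing of these moves lies on a directed cycle, since the faces are not flat. By Lemma~\ref{lem:reorient}, each move is free in one of $D,D_1,\dots,D_{30}$. Take the best orientation and apply Lemma~\ref{lem:free}.

\smallskip\noindent
\textit{Case~2. There are at least $\varepsilon n$ flat quadrangles.}
Apply Lemmas~\ref{lem:flat} and~\ref{lem:blocked}.

\smallskip
From now on, by~\eqref{eq:euler}, the faces that are not quadrangles have total length $\OO(\varepsilon n)$. So all but $\OO(\varepsilon n)$ vertices are \emph{plain}, meaning that all their faces are deep quadrangles. The faces at a plain vertex of degree $2$ are flat. Hence only $\OO(\varepsilon n)$ vertices have degree $2$.

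\smallskip\noindent
\textit{Case~3. At least $\varepsilon n$ plain vertices have degree $3$ and no neighbor of degree $2$.}
Let $v$ be such a vertex, with neighbors $y_1,y_2,y_3$. Let $q_i$ be the face at $v$ that is not incident with the edge $vy_i$. Consider the three moves at $q_1,q_2,q_3$ whose pair contains $v$. Only the in-neighbor of $v$ can be a bad wing, and it is bad in at most one face. So two of the three moves are free.

Suppose that the big angle of $v$ is in $q_1$. Then the move at $q_1$ obeys the quadrangle rule. The move at $q_2$ does so too if the big angle of $q_2$ is opposite to $v$. If that angle is at $y_3$, we can make $v$ big in $q_2$ and $y_3$ big in $q_1$. Thus the move at $q_2$ can be supported unless $y_1$ is big in $q_2$. Likewise the move at $q_3$ can be supported unless $y_1$ is big in $q_3$. So two of the three moves can be supported, and one of these is free. Do this for $\Omega(n)$ vertices $v$ without common faces and apply Lemma~\ref{lem:free}.

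\smallskip\noindent
\textit{Case~4. None of the above holds.}
Only $\OO(\varepsilon n)$ vertices have degree below $4$. The average degree is below $4$, so the vertices of degree other than $4$ have total degree $\OO(\varepsilon n)$. At every deep quadrangle take the move supported by the angle assignment, and apply Lemma~\ref{lem:reorient} to these $n-\OO(\varepsilon n)$ moves. We claim that one of $D,D_1,\dots,D_{30}$ has at least $\varepsilon n$ free moves. Then Lemma~\ref{lem:free} finishes the proof.

Suppose not. In one orientation a vertex is a bad wing of at most one move, or of at most two if it has degree $2$. So all but $\OO(\varepsilon n)$ vertices are bad wings in each of the $31$ orientations. If $\varepsilon$ is small enough, there is therefore a vertex $w$ with the following properties. All vertices on the faces at $w$ are plain, have degree $4$, and are bad wings in all $31$ orientations. None of the four faces at $w$ is flat, and none of their moves is ever free. Then $w$ lies on a directed cycle of $D$, so one of its edges is reversed in some $D_j$.

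Label the corners of the four faces as a $3\times3$ grid with center $w$; a vertex may receive several labels. At each of these vertices the two outgoing edges are consecutive, so of two opposite edges one is incoming and one is outgoing. Hence each row and each column is consistently directed, both in $D$ and in $D_j$. Say that the middle row is reversed. By Lemma~\ref{lem:reorient}(ii), none of its vertices has both outgoing edges reversed. So no column is reversed.

Suppose that two neighboring columns both point upwards, and consider the face between them above the middle row. One of its lower corners has both outgoing edges on this face in $D$, and the other does in $D_j$. Both would be wings of this face, although they are adjacent. The same holds downwards, so the columns alternate.

The middle and top rows have opposite directions in $D$ or in $D_j$. This is clear if the top row is not reversed, and otherwise it follows from Lemma~\ref{lem:reorient}(ii). In that orientation, one of the two faces between these rows is a directed cycle. Its move is free, a contradiction.
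\end{proof}

\section{Angular Trees and L-Contact Graphs}\label{sec:L}

An angular tree is easy to update when a move at a triangle is undone, provided that we can answer one connectivity question about the tree. We first replace the moves at quadrangles by moves at triangles, in a way that creates no further questions. We then answer the questions in batches.

\subsection{Schedules}

A \emph{step} $(\Delta,e)$ in a simple plane graph contracts an edge $e$ of an inner triangular face $\Delta$ and merges the other two edges of $\Delta$. The result must be simple. The other face at $e$ is the \emph{target}. Undoing a step is a vertex split, and a vertex split keeps a graph simple. We store each face as a cyclic list of edge sides, and each edge as a pair of sides. A step deletes four sides and pairs two others, which takes $\OO(1)$ time.

\begin{definition}
A \emph{schedule} for $G$ is a sequence of steps that contract inner edges until only the outer triangle remains, followed by the contraction of $v_1v_3$. It is divided into \emph{phases}, and each phase is divided into \emph{runs}, subject to two rules.
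\begin{description}
\item[Run rule:] In each step of a run except the first, the triangle is the target of the previous step, and the contracted edge is incident with the vertex produced by the previous step.
\item[Phase rule:] The last target of a run is not the triangle of any step in the same phase.
\end{description}
\end{definition}

Both rules hold if every step is a phase by itself. The following lemma and its proof idea are due to Fekete {\em et al.}~\cite{FJW}. We include the argument because we need the outer triangle to be preserved.

\begin{lemma}\label{lem:exists}
Every plane Laman graph with an outer triangle has a schedule.
\end{lemma}
\begin{proof}
Let $F$ be a face of a plane Laman graph $G$. Let $O\ne G$ be an edge of $F$, or the boundary of $F$ if $|F|=3$. We show by induction that some edge outside $O$, on some triangular face other than $F$, can be contracted to give a Laman graph. The lemma follows by repetition.

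Contracting $uv$ in a triangular face $uvw$ fails only if a Laman subgraph with at least three vertices contains $u$ and $v$ but not $w$. Call a maximal such subgraph an \emph{obstacle}. By~\eqref{eq:euler} there is a triangular face $uvw\ne F$, and we may assume that $uv,vw\notin O$. Suppose that both edges have obstacles. These share only $v$, since their union misses the edge $uw$. If both contained an edge of $O$, then adding the third edge of $O$ to their union would give a Laman graph. That edge would be $uw$, which forces $uv\in O$. So we may assume that the obstacle $K$ of $uv$ has no edge of $O$.

Apply induction to $K$, the edge $uv$, and the face of $K$ containing $w$. We obtain a triangular face $\Delta$ and an edge $e\neq uv$. Adding to $K$ the part of $G$ inside $\Delta$ keeps it Laman, so by maximality $\Delta$ is a face of $G$. It is not $F$. If $e$ had an obstacle $K'$ in $G$, then $K\cap K'$ would be just $e$. By maximality the Laman graph $K\cup K'$ would contain $w$, and hence $uw$ and $vw$. So $u,v\in K\cap K'$, contradicting $e\ne uv$.
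\end{proof}

For a move at a quadrangle, the two edges at a wing form an \emph{end} of the quadrangle. Let $Q$ be a set of moves at distinct quadrangles of a plane graph $H$. We say that $(H,Q)$ \emph{covers} a simple plane graph $\bar H$ if
\begin{itemize}
\item performing all moves of $Q$, each identifying two distinct vertices, gives $\bar H$; and
\item the two ends of each quadrangle lie in distinct edges of $\bar H$.
\end{itemize}
The order of the moves does not matter. Undoing one of them opens a path on three distinct vertices, so all intermediate graphs are simple. An edge $e$ of $\bar H$ comes from a \emph{chain} $e_0,q_1,e_1,\dots,q_k,e_k$ in $H$, where $e_{i-1}$ and $e_i$ form an end of $q_i$.

\begin{lemma}\label{lem:push}
Let $(H,Q)$ cover $\bar H$. Let $(\Delta,e)$ be a step of $\bar H$ such that no quadrangle of $Q$ has both ends in the other two edges of $\Delta$. Then contracting the edges $e_0,\dots,e_k$ of the chain of $e$, starting at $\Delta$, is a run in $H$ whose last target is the target of $(\Delta,e)$. Its result, with $Q\setminus\{q_1,\dots,q_k\}$, covers the result of $(\Delta,e)$.
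\end{lemma}
\begin{proof}
Contracting $e_{i-1}$ turns $q_i$ into a triangle, and $e_i$ is incident with the vertex produced. Contracting $e_i$ then merges the other end of $q_i$. The outcome is thus the same as performing the moves at $q_1,\dots,q_k$ and then contracting $e$. The remaining moves turn it into the result of $(\Delta,e)$. In total $|Q|+1$ vertices are lost, so each contraction and each move identifies two distinct vertices. By hypothesis the two ends of each remaining quadrangle stay in distinct edges. So the outcome is a cover, and in particular it is simple. The earlier graphs arise from it by vertex splits and are simple too.
\end{proof}

We call this run the \emph{push} along $e$.

\begin{lemma}\label{lem:lift}
Suppose that a round $X$ of moves at quadrangles turns $G$ into $\bar G$. From a schedule for $\bar G$ we can compute, in time linear in the size of $G$, a schedule for $G$ with the same number of phases and the same number of runs in each phase.
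\end{lemma}
\begin{proof}
We follow the given schedule and maintain a cover $(H,Q)$ of its current graph $\bar H$. We start with $(G,X)$, which is a cover since the faces of $X$ are edge-disjoint. For $q\in X$, let $t(q)$ be the first step of the given schedule that contracts one of the two edges containing the ends of $q$, or merges these two edges. In the latter case call $q$ \emph{merging}. The merges define a forest whose leaves are the edges of $\bar G$, so all $t(q)$ are found in linear time by lowest common ancestor queries~\cite{HT}.

Consider a step $t=(\Delta,d)$. Let $z$ be the endpoint of $d$ produced by the previous step, or either endpoint if $t$ begins a run. Let $a$ be the other edge of $\Delta$ at $z$, and let $b$ be the third edge. A quadrangle $q\in Q$ with an end in $b$ has $t(q)=t$ exactly if its other end is in $a$ or $d$. As long as $Q$ contains a merging quadrangle with $t(q)=t$, we do the following.

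Scan the chain of $b$ from $\Delta$ up to the first quadrangle $q$ with $t(q)=t$, merging or not. Let $e\in\{a,d\}$ contain its other end. Let $H'$ arise from $H$ by performing all moves of $Q$ except that at $q$, so that $(H,Q\setminus\{q\})$ covers $H'$. In $H'$ the faces $\Delta$ and $q$ share two edges $b'$ and $e'$, which meet in a vertex of degree $2$. Their chains are initial parts of the chains of $b$ and $e$. So $(\Delta,e')$ is a step of $H'$, and its result is $\bar H$ again, with $q$ in place of $\Delta$. The quadrangles passed by the scan have their other ends outside $a$, $b$, and $d$. Hence Lemma~\ref{lem:push} applies. We push along $e'$ and continue with $q$ in the role of $\Delta$.

This iteration removes from $Q$ the quadrangle $q$ and those in the chain of $e'$. The ends passed by the scan go to the front of the chain of $d$ if $e=a$, and of $a$ if $e=d$. All other ends stay in their edges. An iteration with $e=d$ removes no merging quadrangle with $t(q)=t$, so the last iteration has $e=a$. After it, every quadrangle passed by a scan has been removed or has an end in $d$.

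Now Lemma~\ref{lem:push} allows us to push along $d$, which completes the step $t$. The ends of the surviving quadrangles were never moved, so their values $t(q)$ remain valid. Each quadrangle is scanned and removed at most once, so the total time is linear. At the end $\bar H$ has a single edge, and so $Q$ is empty.

Each push starts with an edge at $z$ in the last target of the previous push, and the vertex that it produces is the corner $z$ of its own last target. So the steps replacing a run again form a run, with the same last target. The only new triangles and targets are quadrangles of $X$. Hence the phase rule is kept, and only the last step contracts an outer edge, namely $v_1v_3$.
\end{proof}

\subsection{Undoing a Schedule}

We view an angular tree as a tree $T$ on the faces. Each non-special vertex $y$ is an edge $e_y$ of $T$, joining the faces of its two selected angles. For the single edge $v_1v_2$, the tree has one node and no angle is selected.

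Undoing a step with target $f$ splits a vertex $y$ into $y'$ and $y''$ and creates a triangle $\Delta$. The angle of $y$ in $f$ becomes two angles, one at each new vertex, and we may regard either of them as the old one. Every other angle of $y$ goes to $y'$ or to $y''$. We update $T$ as follows.
\begin{description}
\item[Leaf rule:] Suppose that $y$ is special, or that both its selected angles can go to the same new vertex. Let $y'$ be the special vertex, or the vertex receiving both angles. At $y''$ select the angles in $f$ and $\Delta$.
\item[Exchange rule:] Otherwise write $e_y=\alpha\beta$ so that $f$ and $\beta$ are in the same component of $T-e_y$. Let $y'$ receive the angle in $\alpha$ and $y''$ the angle in $\beta$. Select also the angle of $y'$ in $f$ and the angle of $y''$ in $\Delta$.
\end{description}
The first rule adds a leaf to $T$. The second replaces $\alpha\beta$ by $\alpha f$ and adds a leaf. In both, $f$ gains one angle and one selected angle, and $\Delta$ has one selected angle. So we obtain an angular tree again.

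We can decide in $\OO(1)$ time where an angle goes. The vertices of all intermediate graphs form a laminar family of subsets of $V(G)$. Number $V(G)$ so that these sets are intervals. Then represent an angle by the edge side that leaves it, and look up the vertex at which this side starts in $G$. What remains is the \emph{question} on which side of $e_y$ the face $f$ lies.

\begin{lemma}\label{lem:run}
Let a run produce the vertex $y$ and have last target $f$. If $e_y=\alpha\beta$ and we know that $f$ is on the side of $\beta$, then we can undo the run in time linear in its length. This replaces $e_y$ by a forest on $\alpha$, $\beta$, $f$, and the new faces, which joins $\alpha$ to $\beta$ or to $f$. If $y$ is special, we need no information, and the new faces form a tree attached to $f$.
\end{lemma}
\begin{proof}
After one step is undone, the next question concerns the new face $\Delta$ and one of $e_{y'}$ and $e_{y''}$, by the run rule. The face $\Delta$ is an endpoint of $e_{y''}$, and it lies on the same side of $e_{y'}$ as $f$ does. So each answer determines the next. The only faces used by the rules are $\alpha$, $\beta$, $f$, and new faces. The rest follows because the result is a tree.
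\end{proof}

We store $T$ by its Euler tour, a standard technique, and operate on it in batches.

\begin{lemma}\label{lem:tour}
A tree with at most $n$ nodes can be stored so that adding a leaf takes $\OO(1)$ amortized time, and each of the following takes $\OO(k\log(4n/k))$ amortized time for $1\le k\le n$:
\begin{enumerate}[label=(\roman*)]
\item given at most $k$ edges and $\OO(k)$ nodes, report the tree obtained by contracting all other edges, and the images of these nodes in it;
\item exchange at most $k$ edges for new ones, provided that the result is a tree.
\end{enumerate}
\end{lemma}
\begin{proof}
The tour has two items for each edge and one for each node. We keep it in the leaves of a $(2,4)$-tree with parent pointers. Adding a leaf inserts three items at a known place. This takes $\OO(1)$ amortized time, with the number of full nodes as the potential.

The paths from $\OO(k)$ items to the root contain $\OO(k\log(4n/k))$ nodes in total. Traversing them sorts the items, and a scan with a stack gives~(i).

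For~(ii), cut the tour at the items of the old edges and of the endpoints of the new edges. Deleting or inserting an edge swaps two successor pointers, so the new order of the $\OO(k)$ pieces is found in $\OO(k)$ time. Split the $(2,4)$-tree at the median cut and recurse, and then join the pieces in the same balanced manner. On level $i$ there are at most $2^i$ operations on disjoint trees. By concavity they cost $\OO(2^i\log(2+n/2^i))$, and the sum over all levels is as claimed. The potential grows by at most the time spent.
\end{proof}

\begin{lemma}\label{lem:phase}
A phase with $s$ steps and $k$ runs can be undone in $\OO(s+k\log(4n/k))$ amortized time.
\end{lemma}
\begin{proof}
Let $H$ be the graph after the phase, and call its faces \emph{old}. By the phase rule the last target of each run is old. Group the runs by the vertex $z$ of $H$ into which their edges are contracted.

Two consecutive steps from different groups contract disjoint edges. So neither contracts an edge merged by the other, and the target of neither is the triangle of the other. Such steps commute and keep their targets. Hence we may undo the groups in any order.

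\medskip\noindent
\textit{Claim. Let $A$ and $B$ be the components of $T-e_z$. If we know which of them contains each last target in the group of $z$, then we can undo this group in time linear in its number of steps.}

\smallskip\noindent\textit{Proof.}
Only the edges of $T$ that descend from $e_z$ will change. They form a tree on the new faces and two nodes $A$ and $B$. For each of these edges we store which endpoint faces $A$ and which faces $B$. We also store the path between $A$ and $B$. This answers the question at the start of each run, so Lemma~\ref{lem:run} applies. The data for the new edges are found by traversing the new forest.

The data for other edges change only if the forest joins $\alpha$ to $f$ and $e_y$ was on the path between $A$ and $B$. Say $f\in B$. Then the edges between $\beta$ and $B$ leave this path, and only their data change. We update them by walking along the path. An edge that has left the path never returns to it, so all walks take linear time.
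\hfill$\triangle$

\medskip
For a special vertex $z$ the same procedure works with a single node $A=B$ and needs no information.

Apply Lemma~\ref{lem:tour}(i) to the edges $e_z$ of the non-special groups, their endpoints, and the last targets. Root the resulting tree and treat its edges $e_z$ from the leaves upwards. We keep its nodes partitioned into sets, which are the components left when the untreated edges are deleted from the current tree. When $e_z$ is treated, no other untreated edge is incident with the set $B$ below it. So $B$ is one component of $T-e_z$, and each last target is located by a find operation. Undoing the group joins $B$ to one other set, by a path between two of the listed old faces at $z$. We unite these two sets. The tree of untreated edges has thereby lost a leaf and is otherwise unchanged.

Add the vertices $z$ as further elements, each adjacent to the nodes containing its listed faces. This gives a minor of the vertex--face incidence graph of $H$, hence a planar graph of size $\OO(k)$, and all unions can be made along its edges. For unions along the edges of a given planar graph, union-find takes linear total time~\cite{Gus}.

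Finally we update the stored tree. In each non-special group, set aside one new edge on the path between $A$ and $B$. Insert all other new edges by adding leaves. Then exchange the edges $e_z$ for the edges set aside, using Lemma~\ref{lem:tour}(ii).
\end{proof}

\subsection{Construction}

Given a planar Laman graph $G$, we embed it with any triangular face $v_1v_2v_3$ as the outer face and proceed as follows.
\begin{enumerate}[label=(\arabic*)]
\item Put $G_0=G$. While $G_i$ has at least $n_0$ vertices, find a round $X_i$ by Theorem~\ref{thm:round} and perform it to obtain $G_{i+1}$.
\item Find a schedule for the last graph by exhaustive search (Lemma~\ref{lem:exists}), with one step per phase.
\item For decreasing $i$, turn the schedule for $G_{i+1}$ into one for $G_i$. If $X_i$ consists of moves at triangles, put them in front as one phase, with one step per run. Otherwise apply Lemma~\ref{lem:lift}.
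\item Undo the phases of the schedule for $G$ from last to first (Lemma~\ref{lem:phase}).
\item Turn the resulting angular tree into an L-contact representation (Theorem~\ref{thm:KUV}).
\end{enumerate}

\begin{theorem}\label{thm:main}
For every planar Laman graph with $n$ vertices, this algorithm computes an angular tree and an L-contact representation on the $n\times n$ grid in $\OO(n)$ time. The embedding, the outer triangle, and the two special vertices on it may be prescribed.
\end{theorem}
\begin{proof}
The triangles of a round are edge-disjoint, so none is the target of another, and step~(3) respects the phase rule. Step~(4) therefore produces an angular tree of $G$.

The graph $G_i$ has at most $(1-\delta)^in$ vertices. Steps~(1) and~(3) spend linear time on each $G_i$, and so $\OO(n)$ in total. Step~(2) takes constant time and gives $\OO(1)$ phases, each undone in $\OO(\log n)$ time apart from the cost of its steps. Every other phase comes from one round $X_i$. By Lemma~\ref{lem:lift}, it still has only $|X_i|\le(1-\delta)^in$ runs in the schedule for $G$. This schedule has $n-2$ steps. Since $k\log(4n/k)$ increases for $k\le n$, step~(4) takes time
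\[
\OO\Bigl(n+\sum_{i\ge0}(1-\delta)^in\log\frac{4}{(1-\delta)^i}\Bigr)=\OO(n).
\]
Step~(5) takes $\OO(n)$ time by Theorem~\ref{thm:KUV}.
\end{proof}

The output has size $\Omega(n)$, so the running time is optimal. Steps~(1)--(3) also give, in linear time, a construction of $G$ from an edge by vertex splits.

\section{Future Work and Open Problems}

Our results settle the asymptotic complexity of angular trees, of recognition, and of L-contact representations for planar Laman graphs. The following questions remain.
\begin{enumerate}
\item Our certificates need exactly $2n-3$ edges. Can subgraphs of planar Laman graphs be recognized and represented in linear time when no Laman supergraph is given?
\item The algorithm uses table lookup and has large constants. Is there a simple linear-time algorithm, or one for the pointer machine?
\item Can a planar Henneberg construction, the starting point of~\cite{KUV}, also be found in linear time?
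\end{enumerate}

\end{document}
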